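\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\symdiff}{\mathbin{\triangle}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the 3-Decomposition Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ma recently proved the $3$-Decomposition Conjecture, which says that the edges
of a connected cubic loopless multigraph can be split into a spanning tree, a
$2$-regular subgraph, and a matching. We give a much shorter proof, valid for
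all connected subcubic loopless multigraphs, which assumes only Petersen's
$2$-factor theorem. Like Ma, we look for a tree through all vertices of degree
two, with disjoint cycles covering the remaining vertices. We grow this tree
inside a fixed graph by repeating one symmetric-difference step. This removes
the local reductions, the counting, and the case analysis from the central part
of the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

The study of edge partitions of cubic graphs goes back to
Petersen~\cite{Petersen}, who split every bridgeless cubic graph into a
$2$-factor and a perfect matching. A \emph{$3$-decomposition} has one more
part: it consists of a spanning tree, a $2$-regular subgraph, and a matching
which together use each edge exactly once. The last two parts may be empty. In
his 2011 thesis, Hoffmann-Ostenhof proposed the following.

\begin{conjecture}[3-Decomposition Conjecture~\cite{HO}]\label{conj:3dc}
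  All finite connected cubic loopless multigraphs have $3$-decompositions.
\end{conjecture}

Early progress concerned special classes, among them planar
graphs~\cite{HKO,OzekiYe}, traceable graphs~\cite{AAHM,LiLiu}, and
$3$-connected star-like graphs~\cite{BachtlerKrumke}. Another line of work
allowed paths of length two in the matching part~\cite{LiCui,LyngsieMerker} and
then limited their number~\cite{FanGuoZhou,FanZhou}. Hoffmann-Ostenhof, Kaiser,
and Ozeki~\cite{HKO} reduced the problem to subcubic graphs in which deleting
the edges of any cycle destroys connectivity. The resulting equivalent
statement is known as the $2$-Decomposition Conjecture. Both conjectures were
settled by Ma~\cite{Ma} in August 2026, and we know of no other proof.

The purpose of this note is to give a short proof of
Conjecture~\ref{conj:3dc}, in the following subcubic form.

\begin{theorem}\label{thm:main}
  Every finite connected loopless multigraph of maximum degree at most three
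  has a $3$-decomposition.
\end{theorem}

We use the terminology of~\cite{Ma}: a \emph{$\{2,3\}$-graph} is a graph whose
degrees all lie in $\{2,3\}$, and its \emph{terminals} are its vertices of
degree two. The core of the problem is the next statement, which Ma formulated
and proved for simple graphs~\cite[Theorem~1.3]{Ma}. Our contribution is a new
proof of it.

\begin{theorem}\label{thm:terminal}
  Let $H$ be a connected bridgeless $\{2,3\}$-graph with at least two
  terminals, parallel edges being allowed. Then there is a matching $M$ such
  that one component of $H-M$ is a tree containing every terminal, and all
  other components are cycles.
\end{theorem}

Such a graph $H-M$ has $\abs{V(H)}-1$ edges, so $M$ automatically has the size
$\abs{E(H)}-\abs{V(H)}+1$ specified in~\cite{Ma}.

Ma's proof suppresses a terminal, finds a matching in the smaller graph, and
repairs it after putting the terminal back. We keep the graph fixed and work
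with the tree and the cycles themselves. We require them to use at least two
edges at each vertex of degree three, but allow them to miss terminals
altogether, so the unused edges need not form a matching until the end.
Petersen's theorem gives such a configuration in which the tree is a path
between any two prescribed terminals. Comparing it with the current
configuration attaches one more terminal to the current tree. The comparison
works because two pairs of edges at a vertex of degree three always have an
edge in common.

Besides the statement of Theorem~\ref{thm:terminal}, we take two ideas
from~\cite{Ma}. One is to follow a path in a symmetric difference only until it
first meets the tree~\cite[Lemma~3.3]{Ma}. The other is to dispose of the
leftover cycles by a theorem of Borse and Waphare~\cite{BorseWaphare}. No result
of either paper is assumed.

Section~\ref{sec:prelim} sets up notation, states Petersen's theorem, and
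proves the form of the Borse--Waphare theorem that we need.
Theorem~\ref{thm:terminal} is proved in Section~\ref{sec:terminal} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:remarks}
compares the argument with the original one.

\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{graph} is a finite loopless multigraph, and two parallel
edges count as a cycle. Connected graphs, and trees in particular, have at
least one vertex. Deleting edges never deletes vertices. A cycle $C$ of a
connected graph $G$ is \emph{non-separating} if $G-E(C)$ is connected.

For a subgraph $F$, we write $d_F(v)$ for the number of edges of $F$ at $v$,
which is zero if $v\notin V(F)$. For subgraphs $A$ and $B$, the subgraph
$A\symdiff B$ consists of the edges lying in exactly one of them, together with
their ends. Thus $d_{A\symdiff B}(v)\equiv d_A(v)+d_B(v)\pmod 2$.

The only theorem we use without proof is the following.

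\begin{theorem}[Petersen~\cite{Petersen}]\label{thm:petersen}
  Every bridgeless cubic graph, possibly with parallel edges, has a
  $2$-factor, that is, a spanning $2$-regular subgraph.
\end{theorem}

We also need a source of non-separating cycles. For simple graphs the next
result is contained in~\cite[Theorem~2]{BorseWaphare}. The proof below starts
from the same extremal choice as that of~\cite[Theorem~2.2]{Ma}, and then
finishes sooner by looking at a single leaf.

\begin{theorem}[Borse--Waphare]\label{thm:cycle}
  Let $G$ be a connected graph, and let $Q$ be a connected subgraph containing
  every vertex $v$ with $d_G(v)\le 2$. If $G-E(Q)$ has a cycle, then $G$ has a
  non-separating cycle.
\end{theorem}

\begin{proof}
  By enlarging $Q$, we may assume that it is a maximal connected subgraph for
  which $G-E(Q)$ has a cycle. Let $C$ be such a cycle. Adding an edge with an
  end in $Q$ keeps $Q$ connected, so by maximality
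  \begin{equation}\label{eq:maximal}
    \text{each edge of $G-E(Q)$ with an end in $Q$ lies on all cycles of
    $G-E(Q)$.}
  \end{equation}
  Since $G$ is connected and $Q\ne G$, there is at least one such edge $e$.
  Then $e\in E(C)$, and $F:=G-E(Q)-e$ is a forest containing the path $C-e$.

  Suppose that $F$ has an edge outside this path. Walk along that edge away
  from the path (in either direction, if they lie in different components of
  $F$), and continue in $F$ as far as possible. The walk ends at a leaf $v$ of
  $F$ whose edge in $F$ is not on $C$. By~\eqref{eq:maximal} we have
  $v\notin V(Q)$, and so $d_F(v)\ge d_G(v)-1\ge 2$, a contradiction.

  Hence $E(G)=E(Q)\cup E(C)$. A vertex outside $Q$ would have at least three
  edges, all on $C$, which is impossible. So $G-E(C)=Q$, and $C$ is
  non-separating.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:terminal}}{Theorem 1.3}}
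\label{sec:terminal}

Throughout this section, $H$ is as in Theorem~\ref{thm:terminal}. A
\emph{frame} is a pair $(Q,C)$ of vertex-disjoint subgraphs of $H$ such that
$Q$ is a tree, $C$ is $2$-regular (possibly empty), and
\begin{equation}\label{eq:frame}
  d_{Q\cup C}(v)\ge 2\qquad\text{whenever } d_H(v)=3.
\end{equation}
Nothing is required of the terminals: each may lie in $Q$, in $C$, or in
neither. We first find frames whose trees are paths, and then use them to build
a frame whose tree contains every terminal.

\subsection{An auxiliary cubic graph}

The following lemma is a version of the classical fact that each edge of a
bridgeless cubic graph lies in a $2$-factor, a consequence of Sch\"onberger's
theorem~\cite{Schonberger}. The standard device of gluing copies derives it
directly from Theorem~\ref{thm:petersen}.

\begin{lemma}\label{lem:path}
  For any two distinct terminals $s$ and $t$, there is a frame $(P,D)$ in which
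  $P$ is an $s$--$t$ path.
\end{lemma}

\begin{proof}
  Take three disjoint copies of $H$. Join a new vertex $a$ to the three copies
  of $s$, and a new vertex $b$ to the three copies of $t$. The result is a
  connected $\{2,3\}$-graph $\widehat H$. It is bridgeless, since each old edge
  lies on a cycle in its own copy, and each new edge lies on a cycle through
  $a$, $b$, and two of the copies. As $a$ has degree three, $\widehat H$ is a
  subdivision of a bridgeless cubic graph. (Suppressing the vertices of degree
  two creates no loop, because the other edge at the vertex of a loop would be
  a bridge.) By Theorem~\ref{thm:petersen}, some $2$-regular subgraph $Z$ of
  $\widehat H$ contains all vertices of degree three.

  The cycle of $Z$ through $a$ enters one of the copies, which we identify with
  $H$. Only the edges $as$ and $bt$ leave this copy. So this cycle meets $H$ in
  an $s$--$t$ path $P$, and every other cycle of $Z$ that meets $H$ lies inside
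  $H$. Let $D$ be the union of these other cycles. Each vertex of degree three
  in $H$ has both of its $Z$-edges in $P\cup D$, so $(P,D)$ is a frame.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
  Fix a terminal $t$. By Lemma~\ref{lem:path}, there is a frame $(Q,C)$ with
  $t\in V(Q)$. Choose one with $\abs{V(Q)}$ as large as possible. We claim that
  $Q$ contains every terminal.

  Suppose that a terminal $s$ is not in $Q$. Take the frame $(P,D)$ given by
  Lemma~\ref{lem:path} for $s$ and $t$, and put $F=P\cup D$. The vertices of odd
  degree in $C\symdiff F$ are exactly $s$ and $t$, so $C\symdiff F$ contains an
  $s$--$t$ path. Let $W$ be the segment of this path from $s$ to its first
  vertex $u$ in $Q$, and set
  \[
    F'=C\symdiff W .
  \]
  The vertices of odd degree in $F'$ are exactly $s$ and $u$. Since $C$ avoids
  $Q$, the graph $F'$ meets $Q$ only in $u$, and $d_{F'}(u)=1$. Since $s$ is a
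  terminal, $d_{F'}(s)=1$ as well. Every other vertex of $H$ has degree zero or
  two in $F'$. Hence $F'$ is the vertex-disjoint union of an $s$--$u$ path $P'$
  and a $2$-regular graph $C'$, and $Q':=Q\cup P'$ is a tree vertex-disjoint
  from~$C'$.

  We check~\eqref{eq:frame} for $(Q',C')$. Let $d_H(v)=3$. If $v\in V(Q)$, then
  $d_{Q'}(v)\ge d_Q(v)\ge 2$. Otherwise each of $C$ and $F$ contains two of the
  three edges at $v$, so some edge at $v$ belongs to both. This edge is not in
  $W\subseteq C\symdiff F$, so it is in $F'$. As $v\notin\{s,u\}$, it follows
  that $d_{F'}(v)=2$. Thus $(Q',C')$ is a frame whose tree contains both $Q$
  and $s$. This contradicts the choice of $Q$ and proves the claim.

  Now let $M=E(H)\setminus E(Q\cup C)$. The tree $Q$ contains all the
  terminals, of which there are at least two, so every terminal is incident
  with an edge of $Q$. Together with~\eqref{eq:frame}, this gives
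  $d_{Q\cup C}(v)\ge d_H(v)-1\ge 1$ for every vertex $v$. Therefore $M$ is a
  matching and $H-M=Q\cup C$.
\end{proof}

\section{Proof of the 3-Decomposition Conjecture}\label{sec:main}

It remains to combine Theorems~\ref{thm:terminal} and~\ref{thm:cycle}, as
in~\cite[Section~4]{Ma}. The removal of non-separating cycles is the reduction
of~\cite{HKO}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $G$ be a counterexample with as few edges as possible. A single vertex is
  a tree, so $G$ has at least one edge.

  If $G$ had a bridge $e$, we could take $3$-decompositions of the two
  components of $G-e$ and join their trees by $e$, obtaining a
  $3$-decomposition of $G$. So $G$ is bridgeless. In particular, it is a
  $\{2,3\}$-graph and has a cycle.

  If $G$ had a non-separating cycle $D$, we could take a $3$-decomposition of
  $G-E(D)$. The vertices of $D$ have degree at most one in $G-E(D)$, so they
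  avoid the $2$-regular part, and adding $D$ to that part would give a
  $3$-decomposition of $G$. So $G$ has no non-separating cycle, and
  Theorem~\ref{thm:cycle} shows that
  \begin{equation}\label{eq:forest}
    \text{$G-E(Q)$ is a forest for each connected subgraph $Q$ containing all
    terminals.}
  \end{equation}

  If $G$ had at most one terminal, a suitable one-vertex subgraph $Q$ would
  violate~\eqref{eq:forest}. Hence Theorem~\ref{thm:terminal} applies, and
  gives a matching $M$ such that the components of $G-M$ are a tree $Q$ through
  all terminals and possibly some cycles. By~\eqref{eq:forest}, there are no
  such cycles. Then $Q$ is a spanning tree, and with $M$ and the empty
  $2$-regular subgraph it forms a $3$-decomposition of $G$, a contradiction.
\end{proof}

Conjecture~\ref{conj:3dc} is the cubic case of Theorem~\ref{thm:main}. The
$2$-Decomposition Conjecture also follows, in the general form
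of~\cite[Corollary~1.5]{Ma}.

\begin{corollary}\label{cor:2dc}
  If a connected graph of maximum degree at most three has no non-separating
  cycle, then it is the edge-disjoint union of a spanning tree and a matching.
\end{corollary}

\begin{proof}
  Take a $3$-decomposition. A cycle in its $2$-regular part would be
  edge-disjoint from a spanning tree, and hence non-separating. So that part is
  empty.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The savings over~\cite{Ma} come from letting a frame miss terminals. The tree
grows inside $H$, so we need neither the two local reductions
of~\cite[Lemma~3.4]{Ma}, each with three cases, nor the four cases for
restoring a suppressed terminal. The exchange attaches a path to the tree
explicitly, so the counting of exposed vertices and cyclomatic numbers
in~\cite[Lemmas~3.1 and~3.2]{Ma} is not needed either. Lemma~\ref{lem:path}
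supplies both the first frame and every extension, where~\cite{Ma} uses two
different auxiliary graphs, and it rests on Petersen's theorem in place of
Sch\"onberger's. Finally, parallel edges require no separate argument.

Petersen's theorem is a natural input for this approach, since it is in turn an
easy consequence of Theorem~\ref{thm:terminal}. Indeed, let $K$ be a connected
bridgeless cubic graph, and form $H$ by replacing an edge $xy$ with a path
$xsty$. The matching $M$ given by Theorem~\ref{thm:terminal} has
$\abs{E(H)}-\abs{V(H)}+1=\abs{V(H)}/2$ edges, so it is perfect. It contains
either $st$ or both of $xs$ and $ty$. Dropping $st$, or replacing $xs$ and $ty$
by $xy$, gives a perfect matching of $K$, whose complement is a $2$-factor.
However, Section~\ref{sec:main} uses Theorem~\ref{thm:terminal} only for graphs
with no non-separating cycle. This suggests a final question.

\begin{question}
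  Does Corollary~\ref{cor:2dc} have a comparably short proof that uses no
  theorem on perfect matchings or $2$-factors?
\end{question}

\end{document}
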